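\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\row}{\mathrm{row}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of the Capacity Formula for a Finite Field Matrix Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Additive-Multiplicative Matrix Channel (AMMC) of Silva, Kschischang and K\"otter is a model for random linear network coding with errors. It sends an $n\times m$ matrix $X$ over $\F_q$ to $A(X+W)$, for a random invertible matrix $A$ and a random matrix $W$ of rank $t$. Blackburn and Claridge found the limit of its capacity as $q\rightarrow\infty$. For fixed $q$, they found the capacity to within $O(\ell\log\ell)$ when $n$, $m$ and $t$ are proportional to a parameter $\ell$.

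We give a short, self-contained proof of both results. They follow from one upper bound and one lower bound, each valid for all $q$, $n$, $m$ and $t$, and each proved by elementary counting and Jensen's inequality. The same argument reduces the error term for fixed $q$ to $O(\ell)$.
\end{abstract}

\paragraph{Index terms:} Channel capacity; matrix channels; network coding.

\section{Introduction}
\label{sec:introduction}

Fix a prime power $q$, positive integers $n$ and $m$, and an integer $t$ with $0\leq t\leq\min\{n,m\}$. The \emph{additive-multiplicative matrix channel} (AMMC), due to Silva, Kschischang and K\"otter~\cite{SKK}, acts on $n\times m$ matrices over $\F_q$ by the rule
\[
Y=A(X+W).
\]
Here $X$ is the input and $Y$ is the output. The matrix $A$ is uniform among invertible $n\times n$ matrices, the matrix $W$ is uniform among $n\times m$ matrices of rank $t$, and $A$, $W$ and $X$ are independent.

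The channel has its origins in network coding~\cite{ACLY}, where the nodes of a network may combine packets before passing them on. In random linear network coding~\cite{Ho}, packets are vectors in $\F_q^m$ and are combined linearly, with random coefficients. The rows of $X$ and $Y$ are then the packets sent and received, $A$ records the mixing done by the network, and $W$ accounts for $t$ corrupt packets. Several related channels have been studied: see N\'obrega, Silva and Uch\^oa-Filho~\cite{NSU} for transfer matrices that may be singular, Feng, N\'obrega, Kschischang and Silva~\cite{FNKS} for matrices over finite chain rings, and Blackburn and Claridge~\cite{BC19} for errors of varying rank.

How much information can the AMMC carry? Write $C$ for its capacity, with all entropies measured using logarithms to the base $q$. Silva et al.~\cite{SKK} found $C$ asymptotically under the hypothesis that $2n\leq m$. Blackburn and Claridge~\cite{BC25} settled the general case, proving their conjecture from~\cite{BC19} that $C$ is close to
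\begin{equation}
\label{eqn:c}
c=\begin{cases}
(m-n)(n-t)&\text{if }m+t\geq 2n,\\
\lceil (m-t)/2\rceil\cdot\lfloor (m-t)/2\rfloor&\text{if }m+t<2n.
\end{cases}
\end{equation}
More precisely, they showed that $C\rightarrow c$ as $q\rightarrow\infty$ with the other parameters fixed~\cite[Theorem~10]{BC25}, and that $C=c+O(\ell\log_q\ell)$ when $q$ is fixed and $n$, $m$ and $t$ grow in proportion to $\ell$~\cite[Theorem~14]{BC25}. We will prove that
\begin{equation}
\label{eqn:main}
c-m\log_q3-\log_q4\;\leq\; C\;\leq\; c+\log_q64
\end{equation}
for every choice of parameters. Both of their theorems follow at once, the second with the smaller error term $O(\ell)$; these consequences are Theorems~\ref{thm:large_q} and~\ref{thm:fixed_q} below.

The proof in~\cite{BC25} is the only earlier proof of the general formula that we know. It estimates, for every $k$, the capacity of the channel restricted to inputs of rank $k$. This involves finding an optimal input distribution, describing the distribution of the input given the output, and showing that both the rank of $Y$ and the dimension of the intersection of the row spaces of $X$ and $Y$ are concentrated. The last step is the hardest, and is carried out separately in the two regimes. Our proof needs none of these steps. (In consequence, it does not recover the capacities of the restricted channels.)

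Several of our ingredients have been used before. The passage to row spaces is from K\"otter and Kschischang~\cite{KK} and from~\cite{SKK}. Lemma~\ref{lem:transition} uses a factorisation of $W$ found in~\cite{SKK}, and is related to the observation in the proof of~\cite[Theorem~6]{SKK} that $W$ is determined by $X$, $Y$ and a suitable set of its own columns. Inequality~\eqref{eqn:leakage} is the known bound on mutual information by maximal leakage; see Issa, Wagner and Kamath~\cite{IWK}. Our lower bound follows~\cite[Theorem~7]{SKK} in sending a matrix of low rank and counting the subspaces that contain a given one, and the rank we aim for is the one chosen in~\cite{BC25}. Estimating the rank of a random matrix through the expected size of its kernel is a standard device. The simplification comes from two changes: we bound the transition probabilities in a way that does not depend on the input, and we bound the receiver's uncertainty by a linear function of the rank of $Y$, so that an expectation can take the place of a concentration result.

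Section~\ref{sec:overview} explains the argument informally, and Section~\ref{sec:preliminaries} sets up notation and two standard facts. The two halves of~\eqref{eqn:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. We read off the capacity for large fields in Section~\ref{sec:large_field}, and for a fixed field in Section~\ref{sec:fixed_field}.

\section{Overview}
\label{sec:overview}

This section is motivation only, and the proofs do not depend on it.

All that the receiver learns is the row space $V$ of $X+W$. There are about $q^{d(m-d)}$ subspaces of dimension $d$. Whatever the sender does, the noise stops any one of them from occurring with probability much above $q^{-t(m-d)}$, since $t$ random vectors must each fall into a prescribed coset of it. So outputs of dimension $d$ can carry at most about $(d-t)(m-d)$ symbols. The largest value of this quadratic for $d\leq n$ is $c$, attained at $d=r$ say. The two cases in~\eqref{eqn:c} arise because the vertex $(m+t)/2$ may lie on either side of $n$.

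To approach this rate, the sender fills $k=r-t$ rows at random and leaves the others zero. The rows of $X$ and $W$ then lie in a common subspace of dimension $r$. A receiver who knew this subspace would be missing only $kr$ of the $km$ symbols sent, and $km-kr=c$. In fact the receiver knows only the part $V$ of this subspace, and each missing dimension costs $m-r$ further symbols. But on average at most $\log_q3$ dimensions are missing.

\section{Preliminaries}
\label{sec:preliminaries}

Random objects are written in bold, $\Ex$ denotes expectation, and $\row(M)$ is the row space of a matrix $M$. The capacity $C$ is the maximum of $I(\bX;\bY)$ over all distributions of the input $\bX$. Set
\[
f(d)=(d-t)(m-d)\quad\text{and}\quad r=\min\{n,\lfloor (m+t)/2\rfloor\}.
\]
Then $t\leq r\leq\min\{n,m\}$, and $f(r)$ is the integer $c$ in~\eqref{eqn:c}. As $f$ is a concave quadratic that is symmetric about $(m+t)/2$,
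\begin{equation}
\label{eqn:max}
f(d)\leq f(r)=c\quad\text{for all integers }d\leq n.
\end{equation}

The next two lemmas are well known (compare~\cite[Lemma~4]{KK} and~\cite[Section~III]{SKK}). We include proofs for completeness.

\begin{lemma}
\label{lem:count}
Let $a$ and $b$ be integers with $0\leq b\leq a$.
\begin{itemize}
\item[(a)] At least $q^{ab}/4$ of the $b\times a$ matrices over $\F_q$ have rank $b$.
\item[(b)] The space $\F_q^a$ has at most $4q^{b(a-b)}$ subspaces of dimension $b$.
\end{itemize}
\end{lemma}
\begin{proof}
Choosing rows one at a time, we find that the proportion of matrices with rank $b$ is
\[
\prod_{i=0}^{b-1}(1-q^{i-a})\geq\prod_{j\geq1}(1-2^{-j})\geq\frac12\Big(1-\sum_{j\geq2}2^{-j}\Big)=\frac14.
\]
This proves~(a). In particular, a subspace of dimension $b$ has at least $q^{b^2}/4$ ordered bases. There are only $q^{ab}$ sequences of $b$ vectors in $\F_q^a$, so~(b) follows.
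\end{proof}

From now on we write $\bV=\row(\bY)=\row(\bX+\bW)$.

\begin{lemma}
\label{lem:row_space}
For every input distribution, $I(\bX;\bY)=I(\bX;\bV)$.
\end{lemma}
\begin{proof}
The $n\times m$ matrices with a given row space form a single orbit under left multiplication by invertible matrices. So, given $\bX$ and $\bW$, the output $\bY$ is uniform on the matrices with row space $\bV$. Hence $I(\bX;\bY|\bV)=0$. Since $\bV$ is a function of $\bY$, the chain rule gives the result.
\end{proof}

\section{An Upper Bound}
\label{sec:upper}

We first show that no input can make a given row space very likely.

\begin{lemma}
\label{lem:transition}
Let $X$ be any $n\times m$ matrix, and let $V$ be a subspace of $\F_q^m$ of dimension $d$. Then
\[
\Prob\big(\row(X+\bW)=V\big)\leq 4q^{-t(m-d)}.
\]
\end{lemma}
\begin{proof}
We may assume that $t\geq1$. Condition on the column space of $\bW$. Fix an $n\times t$ matrix $B$ whose columns are a basis of this space, and a $t\times n$ matrix $L$ such that $LB$ is the identity. Then $\bW=B\bZ$, where $\bZ$ is uniform on the $t\times m$ matrices of rank $t$.

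If $\row(X+\bW)=V$, then all $t$ rows of $L(X+\bW)=LX+\bZ$ lie in $V$. This allows at most $q^{td}$ values of $\bZ$, out of a total of at least $q^{tm}/4$ by Lemma~\ref{lem:count}(a). So the bound holds conditionally on each column space, and therefore holds unconditionally.
\end{proof}

\begin{theorem}
\label{thm:upper}
For all $q$, $n$, $m$ and $t$, we have $C\leq c+\log_q64$.
\end{theorem}
\begin{proof}
Take any input distribution. Write $p(V)=\Prob(\bV=V)$ and $p(V|X)=\Prob(\bV=V|\bX=X)$, and let $g(V)=4q^{-t(m-\dim V)}$. By Lemma~\ref{lem:transition} and Jensen's inequality,
\begin{equation}
\label{eqn:leakage}
I(\bX;\bV)=\Ex\log_q\frac{p(\bV|\bX)}{p(\bV)}\leq\log_q\Ex\,\frac{g(\bV)}{p(\bV)}\leq\log_q\sum_V g(V),
\end{equation}
where the sum is over the subspaces of $\F_q^m$ of dimension at most $n$. Grouping these by dimension and using Lemma~\ref{lem:count}(b),
\[
\sum_V g(V)\leq\sum_{d=0}^{\min\{n,m\}}4q^{d(m-d)}\cdot 4q^{-t(m-d)}=16\sum_{d=0}^{\min\{n,m\}}q^{f(d)}.
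\]
The exponents $f(d)$ are integers, they are at most $c$ by~\eqref{eqn:max}, and a quadratic takes no value more than twice. So the last sum is at most $2(q^c+q^{c-1}+\cdots)\leq4q^c$. Thus $I(\bX;\bV)\leq c+\log_q64$, and Lemma~\ref{lem:row_space} completes the proof.
\end{proof}

\section{A Lower Bound}
\label{sec:lower}

Let $k=r-t$, so $0\leq k\leq n$. In this section $\bX$ is the input whose first $k$ rows are independent and uniform in $\F_q^m$, and whose other rows are zero. Define
\[
\epsilon=\log_q\big(1+q^{r-n}+q^{r-m}\big).
\]
Since $r\leq\min\{n,m\}$, we have $\epsilon\leq\log_q3$.

\begin{lemma}
\label{lem:rank}
For this input, $\Ex(r-\dim\bV)\leq\epsilon$.
\end{lemma}
\begin{proof}
Exactly $q^{n-\dim\bV}$ row vectors $u\in\F_q^n$ satisfy $u(\bX+\bW)=0$. We bound the expected number of such vectors. The zero vector contributes $1$.

Suppose that one of the first $k$ entries of $u$ is non-zero. Then $u\bX$ is uniform in $\F_q^m$ and independent of $\bW$, so $u(\bX+\bW)=0$ with probability $q^{-m}$. These vectors contribute at most $q^{n-m}$ in total.

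Fewer than $q^{n-k}$ non-zero vectors $u$ remain, and they all satisfy $u\bX=0$. The left kernel of $\bW$ is a uniformly distributed subspace of dimension $n-t$, so $u\bW=0$ with probability $(q^{n-t}-1)/(q^n-1)\leq q^{-t}$. These vectors contribute at most $q^{n-k-t}=q^{n-r}$.

Hence $\Ex\,q^{n-\dim\bV}\leq1+q^{n-m}+q^{n-r}$. Multiplying by $q^{r-n}$ gives $\Ex\,q^{r-\dim\bV}\leq q^{\epsilon}$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:lower}
For all $q$, $n$, $m$ and $t$, we have $C\geq c-(m-r)\epsilon-\log_q4$.
\end{theorem}
\begin{proof}
Suppose that $\bV$ takes the value $V$, of dimension $d$. We count the inputs $X$ that could have been sent. Whatever the error $W$ was, $\row(X)+\row(W)$ has dimension at most $k+t=r\leq m$, and so lies in a subspace $S$ of $\F_q^m$ of dimension exactly $r$. This subspace contains both $V$ and the rows of $X$. In particular, $d\leq r$.

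Applying Lemma~\ref{lem:count}(b) to $\F_q^m/V$, there are at most $4q^{(r-d)(m-r)}$ possibilities for $S$. Each of them leaves at most $q^{kr}$ possibilities for the first $k$ rows of $X$, and these rows determine $X$. The entropy of a random variable is at most the logarithm of the number of values it takes, so
\[
H(\bX|\bV=V)\leq kr+(m-r)(r-d)+\log_q4.
\]
Averaging over $V$ and using Lemma~\ref{lem:rank}, we get $H(\bX|\bV)\leq kr+(m-r)\epsilon+\log_q4$. Now $H(\bX)=km$, so Lemma~\ref{lem:row_space} gives
\[
C\geq H(\bX)-H(\bX|\bV)\geq k(m-r)-(m-r)\epsilon-\log_q4.
\]
Since $k(m-r)=f(r)=c$, this is the bound we want.
\end{proof}

\section{When the Field Size is Large}
\label{sec:large_field}

As $(m-r)\epsilon\leq m\log_q3$, Theorems~\ref{thm:upper} and~\ref{thm:lower} together establish~\eqref{eqn:main}. The first consequence is~\cite[Theorem~10]{BC25}.

\begin{theorem}
\label{thm:large_q}
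Fix $n$, $m$ and $t$ with $0\leq t\leq\min\{n,m\}$. As $q\rightarrow\infty$, the capacity of the AMMC has limit $(m-n)(n-t)$ if $m+t\geq2n$, and has limit $\lceil(m-t)/2\rceil\cdot\lfloor(m-t)/2\rfloor$ if $m+t<2n$.
\end{theorem}
\begin{proof}
The integer $c$ does not depend on $q$, and both bounds in~\eqref{eqn:main} tend to~$c$.
\end{proof}

\section{When the Field Size is Fixed}
\label{sec:fixed_field}

The second consequence is~\cite[Theorem~14]{BC25}, with $O(\ell)$ in place of $O(\ell\log_q\ell)$. (In the arXiv version of that theorem the square on $\mu-\tau$ is omitted. The introduction of~\cite{BC25} makes it clear that this is a misprint.)

\begin{theorem}
\label{thm:fixed_q}
Fix a prime power $q$, and real numbers $\nu,\mu,\tau\in(0,1)$ with $\tau\leq\min\{\nu,\mu\}$. Let $n=\lfloor\nu\ell\rfloor$, $m=\lfloor\mu\ell\rfloor$ and $t=\lfloor\tau\ell\rfloor$. As $\ell\rightarrow\infty$, the capacity of the AMMC satisfies
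\[
C=\begin{cases}
(\mu-\nu)(\nu-\tau)\ell^2+O(\ell)&\text{if }\mu+\tau\geq2\nu,\\
\frac14(\mu-\tau)^2\ell^2+O(\ell)&\text{if }\mu+\tau<2\nu.
\end{cases}
\]
In the second case we have the sharper estimate $C=(m-t)^2/4+O(1)$.
\end{theorem}
\begin{proof}
Let $\rho=\min\{\nu,(\mu+\tau)/2\}$, so that $r=\rho\ell+O(1)$. By~\eqref{eqn:main},
\[
C=(r-t)(m-r)+O(\ell)=(\rho-\tau)(\mu-\rho)\ell^2+O(\ell).
\]
Substituting the two possible values of $\rho$ gives the two cases.

For the last assertion, suppose that $\mu+\tau<2\nu$. Then $m+t<2n$ for all large $\ell$, and so $c$ is within $1/4$ of $(m-t)^2/4$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it is enough to check that $(m-r)\epsilon$ is bounded. Since $\log_q(1+x)\leq2x$ for $x\geq0$,
\[
(m-r)\epsilon\leq 2mq^{-(n-r)}+2(m-r)q^{-(m-r)}.
\]
The first term tends to $0$, because $n-r=(\nu-\rho)\ell+O(1)$ and $\nu>\rho$. The second is at most $1$, because $2j\leq2^j$ for every integer $j\geq0$.
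\end{proof}

\end{document}
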